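# Solving an orbifold theory of flavor: exact sum rules and a fourteen-parameter scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve analytically the neutrino sector of the $A_4$ orbifold theory of flavor, previously studied through fits with 15 and 17 parameters. We obtain its complete set of sum rules and show that the golden quark-lepton mass relation holds at tree level to $1.2\times10^{-4}$. We then present two new schemes, with 15 and 14 parameters, in which the lightest neutrino is massless and the CKM phase agrees with data. The smaller scheme predicts $\delta^q\simeq65^\circ$, $\delta^\ell\simeq242^\circ$, $\sin^2\theta_{23}\simeq0.500$, $\sin^2\theta_{12}\simeq0.293$ and $\langle m_{\beta\beta}\rangle\simeq3.2$ meV.

## I. Introduction

A family symmetry is useful to the extent that it explains fermion masses and mixings with few parameters. De Anda, Valle and Vaquera-Araujo obtained an $A_4$ symmetry from a six-dimensional orbifold [1], and with it the golden mass relation of Ref. [2].

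Together with Nath, they examined two versions of the theory numerically [3]. Set-up **MI** has 15 parameters and sharp predictions, among them a CKM phase $\delta^q=60.25^\circ$. Set-up **MII** repairs this phase with two more parameters, but gives up the prediction of both Dirac phases. Later variants changed the neutrino mass mechanism [4]. To our knowledge the original seesaw has not been solved analytically.

The data have since become more demanding. The MI value of $\delta^q$ is $3.8\sigma$ below the unitarity-triangle fit, $65.3^\circ\pm1.3^\circ$ [5]. The MII best fit has $\sum m_\nu=106$ meV, above the DESI limit of 64 meV in $\Lambda$CDM [6]. JUNO has sharpened the solar parameters [7–10].

Here we show that the same theory contains a scheme with fewer parameters than MI that predicts both Dirac phases, gets the CKM phase right, and has the minimal neutrino mass sum.

Two of our ingredients are well known. One is $\mu$–$\tau$ reflection symmetry [11], with mixing sum rules arising from a small charged-lepton rotation [12]. The other is the massless neutrino produced by an antisymmetric coupling [13]; Ref. [14] gives a different $A_4$ model in which the massless state determines the massive ones. What is new is the solution of this theory and the resulting links between the neutrino mass ratio, the lepton mixing angles and $\delta^q$.

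Sec. II gives the solution and the new set-ups, and Sec. III their tests. As in Ref. [3], we work at tree level at the scale $M_Z$ and assume normal ordering. Our numbers are hand evaluations of the formulas below. No scan, $\chi^2$ minimization or detector simulation was performed.

## II. Theory Framework

We keep the fields and real Yukawa couplings of Ref. [3]. Define

$$
D(a,b;h)=\begin{pmatrix}0&ah_3&bh_2\\ bh_3&0&ah_1\\ ah_2&bh_1&0\end{pmatrix}. \tag{1}
$$

With $h^{u,d,\nu}$ the Higgs triplet vacuum expectation values (VEVs), the mass matrices are

$$
M_d=D(y^d_1,y^d_2;h^d),\qquad M_e=D(y^e_1,y^e_2;h^d),\qquad (M_u)_{ik}=h^u_iF_{ik}y^u_k,
$$

$$
M_D=D(a,b;h^\nu),\qquad M_N\propto D(1,1;\sigma),\qquad M_\nu=M_DM_N^{-1}M_D^T. \tag{2}
$$

Here $(a,b)=(y_1^\nu,y_2^\nu)$, $\sigma=(1,\omega,\omega^2)$ and $\omega=e^{2\pi i/3}$. The columns of $F$ are $(1,\omega^2,\omega)$, $(1,\omega,\omega^2)$ and $(1,1,1)$. Rows label left-handed fields, so left-handed mass eigenstates are eigenvectors of $M^*M^T$.

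In MI the Higgs VEVs are real. In the MII mass matrices, $h_3^\nu$ and $h^d_3$ each carry a phase. We use the standard parametrization of the lepton mixing matrix $K$.

### A. Exact sum rules

Let $S=\mathrm{diag}(\sigma)$ and $x_i=h_i^\nu/\sigma_i$, and let $E$ be the matrix with all entries equal to one. Since $\sigma_1\sigma_2\sigma_3=1$, we have $M_N^{-1}\propto S(E-2)S$ and $M_DS=S^{-1}D(a,b;x)$. Hence $M_\nu\propto S^{-1}\mathcal MS^{-1}$, with $\mathcal M=D(a,b;x)(E-2)D(a,b;x)^T$. For $(i,j,k)$ cyclic, multiplying out gives

$$
\mathcal M_{ii}=-u_i^2,\qquad \mathcal M_{ij}=u_iu_j+2ab\,x_k^2,\qquad u_i=ax_k-bx_j . \tag{3}
$$

This map can be inverted. For any complex symmetric $M$, choose roots $u_i=\sqrt{-M_{ii}}$ and $\Delta=\sqrt{\det M}$, and set

$$
A_k=M_{ij}-u_iu_j,\qquad B_k=M_{ij}+u_iu_j,\qquad T=\sum_{\rm cyc}u_iM_{jk}-u_1u_2u_3,
$$

$$
\alpha_i=\frac{\tfrac12(\Delta+T)-u_kA_k}{B_i},\qquad \beta_i=\alpha_i-u_i,\qquad Q_k=\frac{\alpha_i^2}{A_k}. \tag{4}
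$$

*Suppose $A_k,B_k\ne0$. Then $M$ is, up to rephasing, a neutrino mass matrix of the theory with complex Higgs VEVs if and only if, for some choice of the roots,*

$$
|Q_1|=|Q_2|=|Q_3|,\qquad \mathrm{Im}\,(Q_1Q_2Q_3)=0. \tag{5}
$$

To see that the conditions are necessary, insert Eq. (3). One finds $\Delta=2(a^3+b^3)x_1x_2x_3$ and $T=2(a^3-b^3)x_1x_2x_3$. It follows that $\alpha_i=ax_k$, $\beta_i=bx_j$ and $Q_k=a/2b$. A rephasing $M_{ij}\to p_ip_jM_{ij}$ multiplies $Q_k$ by $p_i/p_j$, which preserves Eq. (5).

For the converse we use two identities, valid for every $M$ and checked by expansion:

$$
\Delta^2-T^2=2A_1A_2A_3,\qquad T=u_iA_i+u_jB_j+u_kA_k .
$$

The second gives $\beta_jB_j=\frac12(\Delta-T)+u_kA_k$. Therefore

$$
\alpha_i\beta_jB_iB_j=\tfrac14(\Delta^2-T^2)+u_kA_k(T-u_kA_k)
=\tfrac12A_k\left[A_iA_j+2u_k(u_iM_{jk}+u_jM_{ki})\right].
$$

The bracket equals $B_iB_j$, so $A_k=2\alpha_i\beta_j$. If Eq. (5) holds, a rephasing makes all $Q_k$ equal to one real number, which we call $a/2b$. Put $x_k=\alpha_i/a$. Then $\beta_j=bx_k$, $u_i=ax_k-bx_j$ and $A_k=2abx_k^2$, which is Eq. (3).

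The ratios $\alpha_i/\beta_i=(a/b)x_k/x_j$ are rephasing invariant. MII fixes the phase of one of them and MI fixes both independent phases, so these set-ups obey four and five real sum rules respectively.

It also follows that *both* relative phases of $h^\nu$ are physical, whereas Ref. [3] retains one. The theory thus has vacua that were not explored there, and we now turn to these.

### B. Model Set-up III (MIII)

Exchanging the family labels 2 and 3 maps the theory to itself. We use this to write $\sigma=(1,\omega^2,\omega)$.

Let $P$ be the $2\leftrightarrow3$ permutation matrix. The alignment satisfies $P\sigma=\sigma^*$, so it preserves a generalized CP transformation [1]. We require the whole neutrino sector to preserve it. Since $PD(a,b;h)P=D(b,a;Ph)$, this is achieved by $b=-a$ and $Ph^\nu=h^{\nu*}$. We keep $h^u$ real and give $h^d$ a single phase:

$$
y_2^\nu=-y_1^\nu,\qquad h^\nu\propto(1,\ \rho e^{i\phi_\nu},\ \rho e^{-i\phi_\nu}),\qquad h^d\propto(1,\ \epsilon_2e^{i\phi},\ \epsilon_1e^{i\phi}). \tag{6}
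$$

The neutrino matrix now has three parameters: a scale $m_0$, $\rho$ and $\phi_\nu$. The charged sectors have twelve, so the total is 15.

**Neutrino masses.** We have $x=(1,w,\bar w)$ with $w=\omega\rho e^{i\phi_\nu}$. Define $\kappa=\rho^2+w+\bar w$ and $X=1+2\rho^2$. Setting $a=1$ in Eq. (3) gives

$$
R\equiv-P\mathcal M=\begin{pmatrix}(w+\bar w)^2&\bar w^2-\kappa&w^2-\kappa\\ w^2-\kappa&1-\kappa&(1+w)^2\\ \bar w^2-\kappa&(1+\bar w)^2&1-\kappa\end{pmatrix}. \tag{7}
$$

This matrix is Hermitian and $R^2=\mathcal M^\dagger\mathcal M$. Its eigenvectors are therefore the neutrino mass eigenstates, with masses $m_i=m_0|\lambda_i|$.

Because $Rx=0$, we have $m_1=0$, and the adjugate of $R$ is proportional to $xx^\dagger$. The lower principal minor is $-4\kappa$, so

$$
\lambda_2+\lambda_3=(\kappa-\rho^2)^2+2-2\kappa,\qquad \lambda_2\lambda_3=-4\kappa X. \tag{8}
$$

**Lepton mixing.** Take $|y_2^e|\gg|y_1^e|$. Up to admixtures below $2\times10^{-4}$, the tau is the third family and the electron is $(c_e,s_ee^{i\phi},0)$. Here $c_e=\cos\theta_e$, $s_e=\sin\theta_e$ and

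$$
\tan2\theta_e=\frac{-2y_1^ey_2^e\epsilon_2}{(y_1^e)^2+(y_2^e)^2(\epsilon_1^2-\epsilon_2^2)}. \tag{9}
$$

This angle is fixed by the charged fermions. Table III of Ref. [3] gives $y_1^ev_d=-0.1020$ GeV, $y_2^ev_d=1.745$ GeV, $\epsilon_1=2.812\times10^{-3}$ and $\epsilon_2=5.863\times10^{-3}$. Hence $\tan\theta_e=0.100$. We adopt this value and allow it a 5% uncertainty.

In the basis of Eq. (7) the electron is $\ell=(c_e,s_ee^{i\chi},0)$, with $\chi=\phi+120^\circ$. Projecting on the null vector $x$ gives

$$
|K_{e1}|^2=\frac{|c_e+s_ewe^{-i\chi}|^2}{X},\qquad |K_{\tau1}|^2=\frac{\rho^2}{X}. \tag{10}
$$

Each diagonal element of $R$ in the flavor basis equals $\lambda_2|K_{\alpha2}|^2+\lambda_3|K_{\alpha3}|^2$. Therefore

$$
|K_{\alpha3}|^2=\frac{R_{\alpha\alpha}-\lambda_2(1-|K_{\alpha1}|^2)}{\lambda_3-\lambda_2},\qquad R_{\tau\tau}=1-\kappa,
$$

$$
R_{ee}=c_e^2(w+\bar w)^2+s_e^2(1-\kappa)+2s_ec_e\,\mathrm{Re}\left[(\bar w^2-\kappa)e^{i\chi}\right]. \tag{11}
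$$

These four moduli determine the three angles and $\cos\delta^\ell$. The sign of $\delta^\ell$ follows from $J(\lambda_3-\lambda_2)=\mathrm{Im}(K_{\tau1}^*R_{\tau e}K_{e1})$, where $J$ is the Jarlskog invariant:

$$
J=\frac{\mathrm{Im}\left\{w\left[c_e(\bar w^2-\kappa)+s_ee^{i\chi}(1+\bar w)^2\right](c_e+s_ewe^{-i\chi})\right\}}{X(\lambda_3-\lambda_2)}. \tag{12}
$$

**Quark mixing.** Take $|y_2^u|\gg|y_1^u|\gg|y_3^u|$, with $\vartheta_u=h_1^u/h_3^u$ and $\vartheta_t=h_3^u/h_2^u$ small and positive. The top lies along the dominant column of $M_u^*$, and the up quark is orthogonal to the two largest columns. To leading order,

$$
\mathbf u=(1,\vartheta_u\vartheta_t,\vartheta_u),\qquad \mathbf c=(-\vartheta_u,-\omega\vartheta_t,1),\qquad \mathbf t=(\omega\vartheta_u\vartheta_t,1,\omega^2\vartheta_t).
$$

For $|y_1^d|\gg|y_2^d|$ one has $\mathbf b=(0,1,0)$ and $\mathbf d=(1,0,-\vartheta_de^{i\phi})$, with $\vartheta_d$ controlled by $y_1^d\epsilon_1/y_2^d$. Thus

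$$
V_{ub}=\vartheta_u\vartheta_t,\qquad V_{cb}=-\omega^2\vartheta_t,\qquad V_{cd}=-(\vartheta_u+\vartheta_de^{i\phi}).
$$

The measured moduli fix $\vartheta_t\simeq0.042$, $\vartheta_u\simeq0.088$ and $\vartheta_d\simeq0.14$. This is the branch found in Ref. [3]. (The quark entries of its table correspond to the transposed matrices, which have the same textures, masses and $\epsilon_{1,2}$.)

The phase $\delta^q\simeq\arg(-V_{ud}V_{ub}^*/V_{cd}V_{cb}^*)$ is then

$$
\delta^q\simeq60^\circ-\arg(\vartheta_u+\vartheta_de^{i\phi})=60^\circ-\phi+\arcsin(r\sin\phi),\qquad r=\left|\frac{V_{ub}}{V_{us}V_{cb}}\right|=0.392 . \tag{13}
$$

This is a leading-order formula. We estimate the neglected terms, of order $\vartheta_u^2$ and $y_2^d\epsilon_2\sin\phi/(y_1^d|V_{ub}|)$, at about $1^\circ$. As a check, $\phi=0$ and $\phi=-14^\circ$ give $60^\circ$ and $68.6^\circ$. The numerical fits of Ref. [3] at these phases (modulo $180^\circ$) give $60.25^\circ$ and $69.25^\circ$.

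### C. Model Set-up IV (MIV)

The measured $\delta^q$ requires $\phi=-9^\circ\pm3^\circ$. Independently, the neutrino data give $\phi_\nu\simeq-8^\circ$, as we shall see. We therefore impose

$$
\phi=\phi_\nu . \tag{14}
$$

One free phase then appears in all the Higgs VEVs, and 14 parameters remain. Now $e^{i\chi}=w/\rho$, and Eqs. (10) and (11) reduce to

$$
|K_{e1}|^2=\frac{(c_e+s_e\rho)^2}{1+2\rho^2},\qquad R_{ee}=(\kappa-\rho^2)^2\left(c_e^2-\frac{s_ec_e}{\rho}\right)+s_e^2(1-\kappa). \tag{15}
$$

*The data determine $w$ uniquely, up to complex conjugation.* Let $\eta=m_2/m_3$. We assume $0.09\le\tan\theta_e\le0.11$ and the ranges

$$
0.66\le|K_{e1}|^2\le0.70,\qquad 0.168\le\eta\le0.177,\qquad s_{13}^2\le0.0238,
$$

which contain the $3\sigma$ ranges of Ref. [8].

First, the equation for $|K_{e1}|^2$ is a quadratic in $\rho$ with one positive root. This root lies in $0.52<\rho<0.60$.

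Second, $\kappa$ is negative. Indeed $\lambda_2+\lambda_3=(w+\bar w-1)^2+1-2\rho^2>0$, so $\lambda_3>0$. If $\kappa>0$, then $\lambda_2<0$ and

$$
R_{ee}=\lambda_3\left(s_{13}^2-\eta|K_{e2}|^2\right)<0,
$$

because $\eta|K_{e2}|^2>0.046$. But Eq. (15) gives $R_{ee}>0$. This is evident for $\kappa\le1$. For $1<\kappa\le\rho^2+2\rho$, the first term exceeds $0.3$ and the second exceeds $-0.01$. The value $\kappa=0$ would give $m_2=0$.

Third, $k=-\kappa$ lies in $(0,\,2\rho-\rho^2]$, and by Eq. (8) it solves

$$
f(k)\equiv\frac{4kX}{t(k)^2}=\frac{\eta}{(1+\eta)^2}<0.128,\qquad t(k)=(k+\rho^2)^2+2+2k. \tag{16}
$$

The sign of $f'$ is that of $t-2kt'$, a decreasing function, so $f$ has a single maximum. Also $f(0)=0$, while at the upper endpoint $f=\rho(2-\rho)X/(1+\rho)^4>0.18$. Hence Eq. (16) has exactly one root, and $2\,\mathrm{Re}\,w=-k-\rho^2$ fixes $w$ up to conjugation.

The solution is $\arg w\simeq\pm112^\circ$. The upper sign gives $\phi\simeq-8^\circ$, $\delta^q\simeq65^\circ$ and $J\simeq-0.029$. The lower sign gives $\delta^q\simeq94^\circ$ or $-50^\circ$, depending on the sign of $\vartheta_d$, and is excluded. The CKM phase thus selects $\sin\delta^\ell<0$.

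Table I lists points of both set-ups.

| | MIV | **MIV** | MIV | MIII | MIII | Data [5,8] |
|---|---|---|---|---|---|---|
| Re $w$ | −0.2007 | **−0.2039** | −0.2075 | −0.2068 | −0.2103 | |
| Im $w$ | 0.4978 | **0.5036** | 0.5100 | 0.5087 | 0.5146 | |
| $\phi/^\circ$ | −8.0 | **−8.0** | −7.9 | −11 | −14 | |
| $\lambda_2$ | 0.3507 | **0.3511** | 0.3515 | 0.3516 | 0.3527 | |
| $\lambda_3$ | 2.0370 | **2.0404** | 2.0444 | 2.0436 | 2.0473 | |
| $\Delta m^2_{21}/10^{-5}\,\mathrm{eV}^2$ | 7.43 | **7.42** | 7.41 | 7.42 | 7.44 | $7.42\pm0.07$ |
| $10^2\sin^2\theta_{13}$ | 2.06 | **2.20** | 2.38 | 2.23 | 2.27 | $2.212\pm0.055$ |
| $\sin^2\theta_{12}$ | 0.288 | **0.292** | 0.297 | 0.297 | 0.303 | $0.3033\pm0.0056$ |
| $\sin^2\theta_{23}$ | 0.499 | **0.500** | 0.500 | 0.500 | 0.501 | 0.454–0.576 ($2\sigma$) |
| $\delta^\ell/^\circ$ | 241 | **242** | 243 | 242 | 243 | 155–278 ($2\sigma$) |
| $\delta^q/^\circ$ | 64.9 | **64.8** | 64.8 | 66.7 | 68.6 | $65.3\pm1.3$ |
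| $\langle m_{\beta\beta}\rangle$/meV | 3.07 | **3.18** | 3.31 | 3.24 | 3.31 | |

*Table I. Predictions from Eqs. (8)–(13) and (22), for $\tan\theta_e=0.1$ and $m_0$ fixed by $\Delta m_{31}^2=2.506\times10^{-3}\,\mathrm{eV}^2$. The MIV columns span the $3\sigma$ range of $\theta_{13}$, with the central point in bold.*

### D. The golden relation

All four set-ups share the golden relation, which was derived at leading order in the mass hierarchies [2]. Ref. [15] finds calculable deviations in modular models. In the present theory there is almost no room for one. *For arbitrary Yukawa couplings and complex VEVs,*

$$
\left|\frac{m_\tau/\sqrt{m_\mu m_e}}{m_b/\sqrt{m_sm_d}}-1\right|<1.2\times10^{-4}, \tag{17}
$$

*provided $m_\mu/m_\tau\le0.06$, $m_s/m_b\le0.02$ and $m_1\le m_2/10$ in each sector.*

Consider $D(a,b;h)$ in either sector. Normalize $|h|=1$, take $|a|\ge|b|$, and put $e_2=\sum_{i<j}|h_ih_j|^2$. The trace, the $2\times2$ minors and the determinant give

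$$
\sum m_i^2=|a|^2+|b|^2,\qquad \sum_{i<j}m_i^2m_j^2=|ab|^2+(|a|^2-|b|^2)^2e_2,\qquad m_1m_2m_3=|a^3+b^3||h_1h_2h_3|.
$$

The first two imply

$$
\Lambda\equiv(m_3^2-m_2^2-m_1^2)^2-4m_1^2m_2^2=(|a|^2-|b|^2)^2(1-4e_2).
$$

Write $\sqrt\Lambda=m_3^2-m_2^2-m_1^2-2\varepsilon$, where $0\le\varepsilon<2\times10^{-7}m_3^2$. Define $g\ge0$ by $1+2g=(1-4e_2)^{-1/2}$; it is common to both sectors. Then

$$
|a|^2=m_3^2+g\sqrt\Lambda-\varepsilon,\qquad |b|^2=m_1^2+m_2^2-g\sqrt\Lambda+\varepsilon .
$$

Positivity of $|b|^2$ for quarks gives $g<4.1\times10^{-4}$. Since $0.996<\sqrt\Lambda/m_3^2\le1$, the two values of $|a|^2/m_3^2$ differ by less than $2\times10^{-6}$. Also $|b/a|^3$ is below $2.21\times10^{-4}$ for leptons and $9\times10^{-6}$ for quarks. Inserting these bounds into

$$
\frac{m_3^2}{m_1m_2}=\frac{(m_3/|a|)^3}{|1+b^3/a^3|\,|h_1h_2h_3|}
$$

and taking the square root of the ratio of the two sectors proves Eq. (17).

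The relation is therefore a sharp test. The $M_Z$ couplings of Ref. [5], based on the 2024 Particle Data Group values, give $246.6$ for leptons and $237.4\pm2.5$ for quarks, with errors added in quadrature. This is a $3.6\sigma$ tension, or about $1.4\sigma$ with the more conservative 2022 errors. It affects MI to MIV equally, and our set-ups do not remove it. If the smaller errors stand, corrections beyond tree level are needed.

## III. Probing neutrino predictions

### A. Neutrino oscillations at DUNE and JUNO

We begin with bounds that hold for every solution of MIII and MIV. They require only $|\tan\theta_e|\le0.11$, with any phase $\phi$.

The map $v\to Pv^*$ commutes with $R$. The second and third components of each eigenvector therefore have equal moduli. Let $\nu$ be the squared modulus of the first component of the heaviest state. Then $|K_{\tau3}|^2=(1-\nu)/2$, and

$$
s_{23}^2=\frac12+\frac{\nu-s_{13}^2}{2c_{13}^2},\qquad |s_{13}-c_e\sqrt\nu|\le\frac{|s_e|}{\sqrt2}<0.0774 .
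$$

For $0.0204\le s_{13}^2\le0.0238$ this gives $-0.018<\nu-s_{13}^2<0.031$.

Next, equating $|K_{\tau1}|^2=\rho^2/X$ with its standard expression yields

$$
\tfrac12\sin2\theta_{12}\sin2\theta_{23}\,s_{13}\cos\delta^\ell=\frac{s_e^2(1-\rho^2)-2s_ec_e\mathrm{Re}(we^{-i\chi})}{2X}+\left(s_{23}^2-\tfrac12\right)(s_{12}^2-c_{12}^2s_{13}^2). \tag{18}
$$

Since $2\rho/X\le1/\sqrt2$, the first term on the right is below $0.0445$ in modulus. Over the $3\sigma$ ranges the second is below $0.0052$, and the coefficient on the left exceeds $0.0645$. Altogether,

$$
0.490<\sin^2\theta_{23}<0.516,\qquad |\sin\delta^\ell|>0.6 . \tag{19}
$$

DUNE would exclude both set-ups by establishing a value outside either range.

In MIV the predictions are much sharper. With $\theta_{13}$ and the two mass splittings as inputs,

$$
\sin^2\theta_{23}=0.500\pm0.001,\qquad \delta^\ell=242^\circ\pm2^\circ,\qquad \delta^q=65^\circ\pm1^\circ . \tag{20}
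$$

The leptonic errors come from $\theta_{13}$ and $\theta_e$. The error on $\delta^q$ is the truncation estimate for Eq. (13).

The two leptonic values lie within the $2\sigma$ ranges of Ref. [8], and within or just beyond the $1\sigma$ ranges of Refs. [9,10]. The phase $\delta^\ell$ is $26^\circ$ from the MI best fit and $44^\circ$ from the MII best fit.

MIV also predicts the solar angle, which is an input in MI and MII. Linearizing about the central point,

$$
\sin^2\theta_{12}\simeq0.2926+2.9\,(s_{13}^2-0.02212)-0.8\,(\tan\theta_e-0.1). \tag{21}
$$

This is $1.8\sigma$ below the measured value. The gap grows to $2.5\sigma$ at $\tan\theta_e=0.105$, the direction favored by the 2024 value of $m_d/m_s$. A sub-percent JUNO measurement [16] at the present central value would exclude MIV for $\tan\theta_e\ge0.1$.

MIII has more room. At $\phi=-11^\circ$ both $\theta_{12}$ and $\delta^q$ are $1.1\sigma$ from the data.

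### B. Neutrinoless double-beta decay

The effective mass is $m_0|\ell^T\mathcal M\ell|$, that is,

$$
\langle m_{\beta\beta}\rangle=\frac{m_3}{|\lambda_3|}\left|c_e^2(w+\bar w)^2+2s_ec_e(\bar w^2-\kappa)e^{i\chi}+s_e^2(1+\bar w)^2e^{2i\chi}\right|. \tag{22}
$$

MIV gives $\langle m_{\beta\beta}\rangle=3.2\pm0.1$ meV, and the MIII points of Table I give similar values. This is below the most optimistic LEGEND and nEXO sensitivities quoted in Ref. [3], 10.7 and 5.7 meV. A light-neutrino signal in either experiment would exclude both new set-ups, while it could support MII.

Both new set-ups have $\sum m_\nu=58.7$ meV, the smallest value that oscillations permit. They satisfy the DESI limit quoted in Sec. I. Such limits depend on the cosmological model, and some recent data combinations fall below even this minimum [6].

## IV. Conclusion

We have reduced the neutrino sector of the $A_4$ orbifold theory to necessary and sufficient sum rules, and bounded the tree-level error of its golden relation by $1.2\times10^{-4}$. The solution exposes vacua missed by the earlier fits. One of them has 14 parameters, against 15 in MI and 17 in MII. It predicts the solar and atmospheric angles, both Dirac phases and the absolute neutrino mass scale, and it removes the CKM tension of MI.

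The conditions in Eqs. (6) and (14), and the signs and orderings of the couplings, are assumptions chosen with the data in view. We have not derived them from a scalar potential. The agreement of $\delta^q$ is therefore a postdiction, and the tension in the golden relation remains open. The independent tests are $\theta_{12}$ at JUNO and $(\theta_{23},\delta^\ell)$ at DUNE.
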